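\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Ker}{Ker}
\def\GG{{\mathbb G}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\AA{{\mathbb A}}
\def\OO{\mathcal{O}}

\begin{document}
\title[From double to infinite transitivity]{From double to infinite transitivity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J50, 14R20; Secondary 13N15, 14L30}
\keywords{Quasiaffine variety, special automorphism, multiple transitivity, locally nilpotent derivation}

\begin{abstract}
Let $X$ be an irreducible quasiaffine variety of dimension at least~$2$ with a nontrivial action of $\GG_a$ or $\GG_m$. Arzhantsev proved that, on an open orbit of $\Aut(X)$, double transitivity of $\Aut(X)$, transitivity of $\SAut(X)$ and infinite transitivity of either group are all equivalent. We give a short self-contained proof. It includes a direct proof that transitivity of $\SAut(X)$ implies infinite transitivity, a result which the original argument quotes from earlier work.
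\end{abstract}

\maketitle

\section{Introduction}

A group acting on a set is called \emph{$m$-transitive} if the $m$-tuples with pairwise distinct entries form a single orbit, and \emph{infinitely transitive} if this holds for every $m$. We are concerned with the automorphism group $\Aut(X)$ of an irreducible quasiaffine variety $X$, and with its normal subgroup $\SAut(X)$ generated by the images of all regular $\GG_a$-actions. The ground field $\KK$ is algebraically closed and has characteristic zero.

Suppose that $\dim X\ge2$. For affine $X$, Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg showed that $\SAut(X)$ is infinitely transitive on its open orbit whenever it has one \cite[Theorem~2.2]{AFKKZ}. The quasiaffine case is \cite[Theorem~2]{APS} and \cite[Theorem~1.11]{FKZ}; see \cite[Section~2]{AKZ} for a refinement and \cite{Ar2} for a survey. Arzhantsev \cite[Theorem~2]{Ar} then proved that an open orbit on which $\Aut(X)$ is $2$-transitive is an orbit of $\SAut(X)$, as soon as $\GG_a$ or $\GG_m$ acts nontrivially on $X$. The resulting equivalence is Theorem~\ref{tmain} below. We simplify both halves of its proof.

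The proof of infinite transitivity in \cite{APS} starts from Rosenlicht's theorem and from a finite sequence of $\GG_a$-subgroups whose product sweeps out every orbit. One induction puts a finite set in general position with respect to all these subgroups. The orbits of point stabilizers are studied next, and a second induction moves the points one by one. We consider instead the closure of a single orbit in $X^m$. Lagrange interpolation shows that it is stable under $\SAut(X)^m$, so it is all of $X^m$, and two dense orbits must meet. None of the steps just listed is needed.

The passage from $2$-transitivity of $\Aut(X)$ to transitivity of $\SAut(X)$ in \cite{Ar} goes through the uniqueness of a maximal torus on a variety without $\GG_a$-actions, and through the automorphism group of a torus. It also requires turning an arbitrary locally nilpotent derivation into an action on $X$, by means of equivariant embeddings, normalization and an analysis of boundary divisors. Here an element of order~$2$ and an element of order~$3$ produce two $\GG_m$-actions that do not commute. The derivation attached to such a pair by Flenner and Zaidenberg \cite[Section~3]{FZ} preserves the ideal of the boundary of $X$, so it defines an action on $X$ as it stands.

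The paper is organized as follows. Section~\ref{s1} collects elementary facts on $\GG_a$-actions. Section~\ref{s2} treats pairs of $\GG_m$-actions, and Section~\ref{s3} proves infinite transitivity of $\SAut(X)$. The theorem is deduced in Section~\ref{s4}, and Section~\ref{s5} comments on its hypotheses. Beyond the description of one-parameter actions by derivations and gradings, we use only Chevalley's theorem: the image of a morphism of varieties contains a dense open subset of its closure. The citations in Sections~\ref{s1}--\ref{s4} serve for attribution only.

\section{$\GG_a$-actions and the boundary ideal} \label{s1}

Throughout, $X$ is an irreducible quasiaffine variety, $A=\KK[X]$ and $G=\SAut(X)$. The algebra $A$ separates the points of $X$ and has fraction field $\KK(X)$. We do not assume that it is finitely generated.

A $\GG_a$-action $(\varphi_t)_{t\in\KK}$ on $X$ satisfies $u\circ\varphi_t=\exp(t\partial)u$ for all $u\in A$, where $\partial$ is a derivation of $A$. This derivation is \emph{locally nilpotent}: each element of $A$ is killed by some power of $\partial$. We call the derivations arising in this way \emph{integrable}. Since $\exp(t\partial)u$ is a polynomial in $t$ with linear coefficient $\partial u$,
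\begin{equation} \label{estable}
\text{an integrable derivation preserves every $G$-stable subspace of $A$.}
\end{equation}

Realize $X$ as an open subset of an irreducible affine variety $Z$, and cover it by principal open sets $Z_h\subseteq X$. From $\KK[Z]\subseteq A\subseteq\KK[Z]_h$ we get $A_h=\KK[Z_h]$. Hence the canonical morphism of schemes $X\to\Spec A$ is an open immersion. The \emph{boundary ideal} $J\subseteq A$ is the radical ideal of the closed set $(\Spec A)\setminus X$; thus $J=A$ if $X$ is affine. Every automorphism of $X$ extends to $\Spec A$, so $J$ is $\Aut(X)$-stable.

We claim no novelty for the statements of this section. For the first two, compare \cite{DL,RvS} and \cite[Section~2]{APS}.

\begin{lemma} \label{lint}
A locally nilpotent derivation $\partial$ of $A$ is integrable if and only if $\partial J\subseteq J$.
\end{lemma}

\begin{proof}
The condition is necessary by \eqref{estable}. Conversely, the homomorphism $\exp(t\partial)\colon A\to A[t]$ defines a $\GG_a$-action on the scheme $\Spec A$. If $\partial J\subseteq J$, then every $t\in\KK$ preserves $J$, and hence $X$. The preimage of $X$ under $\AA^1\times X\to\Spec A$ is then open and contains all closed points of the variety $\AA^1\times X$. So it equals $\AA^1\times X$, and the action restricts to $X$.
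\end{proof}

\begin{corollary} \label{crep}
Let $\partial$ be the derivation of a $\GG_a$-action $(\varphi_t)$, and let $h\in\Ker\partial$. Then $h\partial$ is integrable, and the map $x\mapsto\varphi_{h(x)}(x)$ belongs to $G$.
\end{corollary}

\begin{proof}
The derivation $h\partial$ preserves $J$, and it is locally nilpotent because $(h\partial)^n=h^n\partial^n$. The same identity gives $(\exp(h\partial)u)(x)=u(\varphi_{h(x)}(x))$ for $u\in A$ and $x\in X$.
\end{proof}

The derivations $h\partial$ are known as \emph{replicas} of $\partial$. We also need the classical local slice lemma, cf.\ \cite[Principle~11]{F}.

\begin{lemma} \label{lslice}
Let $\partial\ne0$ be a locally nilpotent derivation of $A$.
\begin{enumerate}
\item[(i)] If $s\in A$ satisfies $a:=\partial s\ne0$ and $\partial a=0$, then $A\subseteq(\Ker\partial)[s,a^{-1}]$.
\item[(ii)] If $\dim X\ge2$, then $\Ker\partial\ne\KK$.
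\end{enumerate}
\end{lemma}

\begin{proof}
If $\partial^{n+1}u=0$ with $n\ge1$, then $\partial^nu\in\Ker\partial$, and $\partial^n$ kills $n!\,a^nu-(\partial^nu)s^n$. This gives (i) by induction on $n$. For (ii), take $u$ with $\partial u\ne0$, and let $s,a$ be the last two nonzero terms of the sequence $u,\partial u,\partial^2u,\ldots$. If $\Ker\partial=\KK$, then (i) yields $A=\KK[s]$, so $\dim X\le1$.
\end{proof}

\section{Non-commuting torus actions} \label{s2}

The use of an extreme homogeneous component in the next proof is due to Flenner and Zaidenberg \cite[Section~3]{FZ}, and it is also the basis of \cite{AG} and \cite[Theorem~1]{Ar}. The last paragraph of the proof is all that the quasiaffine case requires in addition.

\begin{proposition} \label{ptori}
If two $\GG_m$-actions on $X$ do not commute, then $G$ is nontrivial.
\end{proposition}

\begin{proof}
Let $A=\bigoplus_{i\in\ZZ}A_i=\bigoplus_{j\in\ZZ}A'_j$ be the two weight decompositions, and let $D$ be the derivation that multiplies $A'_j$ by $j$. For $u\in A_i$, let $D_ku$ be the component of $Du$ in $A_{i+k}$. This defines derivations $D_k$ of $A$. The field $\KK(X)$ is generated by finitely many elements of $\bigcup_iA_i$. All but finitely many $D_k$ kill these elements, and so vanish. Thus $D=\sum_kD_k$ is a finite sum.

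If $D=D_0$, then the first action commutes with $D$. It then preserves the eigenspaces $A'_j$ and commutes with the second action, contrary to our assumption. So there is $d\ne0$ with $D_d\ne0$, and we choose it with $|d|$ maximal. For $u\in A_i$, the element $D_d^nu$ is the component of $D^nu$ in $A_{i+nd}$. Since $u$ is a finite sum of eigenvectors of $D$, all the $D^nu$ lie in one finite-dimensional space, which involves only finitely many degrees. Hence $D_d^nu=0$ for large $n$, and $D_d$ is locally nilpotent.

The ideal $J$ is stable under both actions, so it is homogeneous for both gradings. Homogeneity for the second gives $DJ\subseteq J$, and homogeneity for the first then gives $D_dJ\subseteq J$. By Lemma~\ref{lint}, $D_d$ defines a nontrivial $\GG_a$-action on $X$.
\end{proof}

\section{Orbits of the special automorphism group} \label{s3}

Let $G$ act diagonally on $X^m$. The following fact and its proof are standard; see \cite[Lemma~2]{Ra} and \cite[Proposition~1.3]{AFKKZ}.

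\begin{lemma} \label{lorb}
For every $p\in X^m$, the closure $\overline{Gp}$ is irreducible, and $Gp$ contains a dense open subset of it.
\end{lemma}

\begin{proof}
Consider the sets $S=H_1\cdots H_r\,p$, where $r\ge0$ and the $H_i\subseteq G$ are images of $\GG_a$-actions. Each is the image of a morphism $\AA^r\to X^m$, so it is irreducible and contains a dense open subset of $\overline S$. Choose $S$ with $\dim\overline S$ maximal. For every further such subgroup $H$, the irreducible set $\overline{HS}$ contains $\overline S$, and hence equals it. Thus $\overline S$ is $G$-stable, and $S\subseteq Gp\subseteq\overline S$.
\end{proof}

The next lemma takes the place of the general position arguments in \cite[Section~2]{APS} and \cite[Section~2]{AKZ}. The point is to choose the local slice among the functions that fail to separate the two points. Functions $s$ with $\partial^2s=0$ are combined with replicas in a related way in the compatible pairs of \cite{KK}.

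\begin{lemma} \label{lsep}
Let $x\ne y$ be points of $X$ such that $Gx$ is dense in $X$. For every nonconstant $f\in A$ there is $g\in G$ with $f(gx)\ne f(gy)$.
\end{lemma}

\begin{proof}
Suppose that $f$ lies in the $G$-stable subspace
$$
B=\{u\in A \mid u(gx)=u(gy)\ \text{for all}\ g\in G\}.
$$
As $G$ has a dense orbit, $f$ is not $G$-invariant, so $\partial f\ne0$ for some integrable $\partial$. Let $s,a$ be the last two nonzero terms of the sequence $f,\partial f,\partial^2f,\ldots$. By \eqref{estable} and Corollary~\ref{crep}, the space $B$ contains $s$, $a$ and $(h\partial)s=ha$ for every $h\in\Ker\partial$.

Since $Gx$ is dense, we can choose $g\in G$ with $a(gx)\ne0$. Then $s$, $a^{-1}$ and all $h\in\Ker\partial$ take the same values at $gx$ and $gy$. By Lemma~\ref{lslice}(i), so does every function in $A$. Hence $gx=gy$, a contradiction.
\end{proof}

Moving several points independently by a replica is a familiar device \cite{KZ,AFKKZ}, and orbits in $X^m$ are used in \cite[Section~3]{AKZ} to compare a group with its closure. We apply replicas at the general point of an orbit closure in $X^m$, which allows us to handle one $\GG_a$-action at a time.

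\begin{proposition} \label{pinf}
If $\dim X\ge2$ and $G$ has an open orbit $\OO$ in $X$, then $G$ is infinitely transitive on $\OO$.
\end{proposition}

\begin{proof}
Let $p\in\OO^m$ have pairwise distinct entries, and put $Y=\overline{Gp}\subseteq X^m$. We claim that $Y=X^m$.

Take any nontrivial $\GG_a$-action $(\varphi_t)$ on $X$, with derivation $\partial$. By Lemma~\ref{lslice}(ii) there is a nonconstant $f\in\Ker\partial$. For $i\ne j$, the condition $f(y_i)\ne f(y_j)$ defines an open subset of $Y$, which is nonempty by Lemma~\ref{lsep}. Since $Y$ is irreducible, the set
$$
U=\{y\in Y \mid f(y_1),\ldots,f(y_m)\ \text{are pairwise distinct}\}
$$
is dense in $Y$.

Fix $t_1,\ldots,t_m\in\KK$. Given $y\in U$, choose a polynomial $P$ with $P(f(y_i))=t_i$ for all $i$. Corollary~\ref{crep}, applied to $h=P(f)$, gives
$$
(\varphi_{t_1}(y_1),\ldots,\varphi_{t_m}(y_m))\in Gy\subseteq Y.
$$
So the automorphism $\varphi_{t_1}\times\cdots\times\varphi_{t_m}$ of $X^m$ maps $U$ into $Y$, and by continuity it maps $Y$ into $Y$. As the action and the $t_i$ vary, these automorphisms form a generating set of $G^m$ that is closed under inversion. Therefore $Y$ contains $G^mp=\OO^m$, and the claim follows.

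By Lemma~\ref{lorb}, the orbit of every such $p$ contains a dense open subset of $X^m$. Any two of these orbits therefore meet, and so coincide.
\end{proof}

\section{The main theorem} \label{s4}

We can now prove \cite[Theorem~2]{Ar}.

\begin{theorem} \label{tmain}
Let $X$ be an irreducible quasiaffine variety with $\dim X\ge2$ on which $\GG_a$ or $\GG_m$ acts nontrivially, and let $\OO\subseteq X$ be an open orbit of $\Aut(X)$. Then each of the following properties implies the other three:
\begin{enumerate}
\item $\Aut(X)$ is $2$-transitive on $\OO$;
\item $\Aut(X)$ is infinitely transitive on $\OO$;
\item $\SAut(X)$ is transitive on $\OO$;
\item $\SAut(X)$ is infinitely transitive on $\OO$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{pinf} gives $(3)\Rightarrow(4)$, and $(4)\Rightarrow(2)\Rightarrow(1)$ holds by definition. We assume (1) and prove (3).

First we show that $G$ is nontrivial. This is clear if $\GG_a$ acts nontrivially. Otherwise $\GG_m$ acts nontrivially, and after dividing by the finite kernel we may assume that it acts faithfully. Let $\sigma$ and $\tau$ be elements of orders $2$ and $3$ in $\GG_m\subseteq\Aut(X)$. Their fixed point sets are proper closed subsets of $X$, so some $x\in\OO$ is moved by both. By (1) there is $\alpha\in\Aut(X)$ with $\alpha x=x$ and $\alpha\sigma x=\tau x$. The involution $\sigma'=\alpha\sigma\alpha^{-1}$ interchanges $x$ and $\tau x$, whence
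$$
\sigma'\tau x=x\ne\tau^2x=\tau\sigma'x.
$$
Thus the given $\GG_m$-action does not commute with its conjugate by $\alpha$, and $G$ is nontrivial by Proposition~\ref{ptori}.

We finish as in \cite{Ar}. Since $\OO$ is dense, there are $g\in G$ and $z\in\OO$ with $gz\ne z$. For any $y\in\OO\setminus\{z\}$, property (1) provides $\beta\in\Aut(X)$ with $\beta z=z$ and $\beta gz=y$. Then $\beta g\beta^{-1}$ lies in $G$ and sends $z$ to $y$. Hence $Gz=\OO$.
\end{proof}

\section{Concluding remarks} \label{s5}

\begin{remark}
Section~\ref{s3} applies verbatim to the group generated by any family of $\GG_a$-actions that is closed under taking replicas. In particular, it proves \cite[Theorem~2.2]{AFKKZ} for all groups generated by saturated families, on affine and quasiaffine varieties alike.
\end{remark}

\begin{remark}
Arzhantsev conjectures that Theorem~\ref{tmain} holds without the hypothesis on $\GG_a$- and $\GG_m$-actions \cite[Conjecture~1]{Ar}. We used this hypothesis only to show that $G$ is nontrivial, and we do not settle the conjecture. A recent preprint of Perepechko \cite[Theorem~1.2]{Pe} shows that if an irreducible affine variety $X$ has no nontrivial $\GG_a$-action, then the neutral component of the ind-group $\Aut(X)$ is an algebraic torus. If $X$ has no nontrivial $\GG_m$-action either, it follows that $\Aut(X)$ is at most countable. By that result, for affine $X$ over an uncountable field the hypothesis already follows from the existence of the open orbit.
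\end{remark}

\end{document}
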